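\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[An elementary proof of admissibility]{An elementary proof of the admissibility theorem \\ for Banach space representations of $\mathrm{SL}(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astengo, Cowling and Di Blasio proved that an irreducible Banach representation of $\mathrm{SL}(2,\R)$ is admissible as soon as one of its nonzero $\mathrm{SO}(2)$-isotypic subspaces has the invariant subspace property.
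We give a short proof, in which a recurrence relation and a convexity argument take the place of spherical harmonic analysis.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group $\mathrm{SL}(2,\R)$, and let $K$ be the subgroup of rotations $k_\theta$.
A \emph{representation} of $G$ on a complex Banach space $\X$ is a strongly continuous homomorphism $\rho$ from $G$ to the group of invertible bounded operators on $\X$.
It is \emph{irreducible} if $\{0\}$ and $\X$ are its only closed invariant subspaces.
For $m\in\Z$, we set
\[
\X_m := \{\xi\in\X : \rho(k_\theta)\xi = e^{im\theta}\xi \text{ for all } \theta\in\R\},
\]
and we call an irreducible representation \emph{admissible} when no $\X_m$ has dimension greater than $1$.

A Banach space has the \emph{invariant subspace property} (ISP) if its dimension is at most $1$, or if each bounded operator on it preserves some closed subspace other than $\{0\}$ and the whole space.

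The purpose of this note is to give an elementary proof of the following theorem and corollary of F.~Astengo, M.~G.~Cowling and B.~Di Blasio \cite{ACD}.

\begin{thm}\label{thm:main}
Suppose that the representation $\rho$ of $G$ on the Banach space $\X$ is irreducible, and that for some $m\in\Z$ the space $\X_m$ is nonzero and has the ISP.
Then $\dim(\X_n)\leq 1$ for all $n\in\Z$.
Thus $\rho$ is admissible and every $\X_n$ has the ISP.
\end{thm}

\begin{cor}\label{cor:Hilbert}
If all Hilbert spaces have the ISP, then all irreducible Hilbert space representations of $G$ are admissible.
\end{cor}

The proofs are completed in Section 5.
The main task is to find one bounded operator on $\X_m$ whose closed invariant subspaces are preserved by the compressions of all the operators $\rho(x)$ to $\X_m$.
Section 2 contains the standard facts that we need.
In Section 3 we average the compressions against explicit kernels, and obtain commuting operators $B_j$ that tend strongly to the identity and satisfy
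\[
B_{j+1} = B_j\,(I - \lambda_j^{-1}\Delta),
\qquad\text{where}\quad \lambda_j = j(j+1-m)
\]
and $\Delta$ is a shifted Casimir operator.
Section 4 reverses this recurrence and expresses $B_j$ as an infinite product of resolvents of $\Delta$.
The key observation is that all the partial products lie in the closed convex hull of the operators $B_j$, and so are uniformly bounded.
It follows that a single resolvent has the property that we want.
In Section 5 we deduce that $\dim(\X_m)=1$, and pass to the other spaces $\X_n$ by means of an operator of rank one.

We end this introduction with some history and attributions.
Harish-Chandra showed that irreducible unitary representations are admissible.
For Banach representations some hypothesis is needed: W.~Soergel \cite{Soergel} built an inadmissible irreducible representation of $G$ from the operators without invariant subspaces found by P.~Enflo \cite{Enflo} and C.~J.~Read \cite{Read}.
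N.~Monod \cite{Monod} has recently done the same for automorphism groups of regular trees.

The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{ACD}, and we take from it the plan of applying the ISP to a resolvent of the Casimir operator.
There the resolvent kernel is shown to generate a weighted convolution algebra.
That argument uses the spherical inversion formula, asymptotics of hypergeometric functions, a multiplier theorem and heat kernel bounds, and the passage from $\X_m$ to $\X_n$ uses the Paley--Wiener and Plancherel theorems.
None of these is needed here.
Resolvent kernels had appeared before in the Tauberian theory of spherical functions on the disc \cite{BBHW}.

When $m=0$, our kernels are those of the Berezin transforms of the disc.
In that setting the infinite product formula is due to F.~A.~Berezin \cite{Berezin}, and the recurrence is well known; see P.~Ahern, M.~Flores and W.~Rudin \cite{AFR}, or \cite[\S 1.1]{Suarez}.
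Our contribution is to bring these kernels to bear on admissibility, and to use convexity to establish the product formula in an arbitrary Banach representation.

\section{Notation and preliminary results}

Everything in this section is classical, and we include the short proofs.
From now on $\rho$ is a representation of $G$ on a Banach space $\X$, which is irreducible only when we say so.
Integrals of operator-valued functions are taken in the strong sense.

\subsection*{The group $G$}
Conjugation by the Cayley matrix $\left(\begin{smallmatrix}1&-i\\1&i\end{smallmatrix}\right)$ identifies $G$ with $\mathrm{SU}(1,1)$, the group of matrices
\[
x=\begin{pmatrix} z & w\\ \bar w & \bar z\end{pmatrix},
\qquad |z|^2-|w|^2=1 .
\]
We work in this model, and regard $z$ and $w$ as functions on $G$.
Each $x\in G$ has a Cartan decomposition $k_\theta a_r k_\phi$, where $r\geq0$ and
\[
k_\theta=\begin{pmatrix} e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix},
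\qquad
a_r=\begin{pmatrix}\cosh r&\sinh r\\ \sinh r&\cosh r\end{pmatrix};
\]
then $z=e^{i(\theta+\phi)}\cosh r$.
The Haar measure, which is both left and right invariant, is $dx=(2\pi)^{-2}\sinh(2r)\,dr\,d\theta\,d\phi$.
The substitution $t=\cosh^{-2}r$ gives
\begin{equation}\label{eq:Haar}
\int_G h(|z|^{-2})\,dx=\int_0^1 h(t)\,\frac{dt}{t^2}.
\end{equation}

By the uniform boundedness principle, $\|\rho(\cdot)\|$ is at most some $c\geq1$ on the compact set $K\cup\{a_r:0\leq r\leq1\}$.
Hence $\|\rho(k_\theta a_rk_\phi)\|\leq c^{\,r+3}$ for all $r\geq0$.
Since $e^r\leq2|z|$, there are constants $C$ and $\alpha\geq0$ such that
\begin{equation}\label{eq:growth}
\|\rho(x)\|\leq C|z|^\alpha
\qquad\forall x\in G.
\end{equation}

\subsection*{Compressions}
The operator
\[
\cP_m:=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-im\theta}\rho(k_\theta)\,d\theta
\]
is a bounded projection of $\X$ onto $\X_m$.
Following R.~Godement \cite{Godement}, we consider the operators $\Phi_m(x):=\cP_m\rho(x)|_{\X_m}$ on $\X_m$.
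The definitions show that, for all $m,n\in\Z$ and $x,y\in G$,
\begin{gather}
\Phi_m(k_\theta xk_\phi)=e^{im(\theta+\phi)}\Phi_m(x),
\label{eq:equivariance}\\
\cP_n\rho(x)\cP_m\rho(y)|_{\X_n}
=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-im\theta}\,\Phi_n(xk_\theta y)\,d\theta .
\label{eq:product}
\end{gather}

\begin{lem}\label{lem:compressions}
Let $m\in\Z$.
\begin{enumerate}
\item[(a)] The operators $\Phi_m(x)$, where $x\in G$, commute with each other.
\item[(b)] Suppose that $\rho$ is irreducible.
If $\xi\in\X\setminus\{0\}$, then $\cP_m\rho(G)\xi$ spans a dense subspace of $\X_m$.
In particular, $\{0\}$ and $\X_m$ are the only closed $\Phi_m(G)$-invariant subspaces of $\X_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Gelfand's trick.
Transposition maps $G$ to itself, and fixes both $k_\theta$ and the entry $z$.
By \eqref{eq:equivariance}, $\Phi_m(x)$ depends only on $z$, so $\Phi_m(x^\top)=\Phi_m(x)$.
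In particular $\Phi_m(xk_\theta y)=\Phi_m(y^\top k_\theta x^\top)$, and \eqref{eq:product} with $n=m$ yields
\[
\Phi_m(x)\Phi_m(y)=\Phi_m(y^\top)\Phi_m(x^\top)=\Phi_m(y)\Phi_m(x).
\]
For (b), apply $\cP_m$ to the span of $\rho(G)\xi$, which is dense in $\X$.
\end{proof}

\subsection*{Smooth vectors}
A vector $\xi$ is smooth if $x\mapsto\rho(x)\xi$ is infinitely differentiable.
The smooth vectors in $\X_m$ form a dense subspace $\X_m^\infty$, since they include the vectors $\cP_m\int_G\varphi(x)\rho(x)\xi\,dx$, where $\xi\in\X_m$ and $\varphi$ runs over an approximate identity in $C_c^\infty(G)$.

An element $Z$ of the Lie algebra $\g$ of $G$ acts on smooth functions and smooth vectors by
\[
Zf(x):=\frac{d}{dt}f(x\exp tZ)\Big|_{t=0}
\qquad\text{and}\qquad
\rho(Z)\xi:=\frac{d}{dt}\rho(\exp tZ)\xi\Big|_{t=0}.
\]
Both actions extend complex linearly to $\g_\C=\mathfrak{sl}(2,\C)$.
Suppose that $f$ and $\xi$ are smooth, and that $|z|^\alpha f$ and $|z|^\alpha Zf$ are integrable for all $Z\in\g$.
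Then we may integrate by parts:
\begin{equation}\label{eq:parts}
\int_G f(x)\,\rho(x)\rho(Z)\xi\,dx=-\int_G Zf(x)\,\rho(x)\xi\,dx
\qquad\forall Z\in\g_\C .
\end{equation}
To see this, we may assume that $Z\in\g$.
Put $u(x):=f(x)\rho(x)\xi$; then $u$ and $Zu$ are integrable, by \eqref{eq:growth}.
Integrating the identity $u(x\exp Z)-u(x)=\int_0^1Zu(x\exp tZ)\,dt$ over $G$ shows that $\int_GZu(x)\,dx=0$, which is \eqref{eq:parts}.

Finally, let
\[
E:=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\qquad
F:=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\qquad
\Delta:=\rho(E)\rho(F).
\]
Conjugation by $k_\theta$ multiplies $E$ by $e^{2i\theta}$ and $F$ by $e^{-2i\theta}$, so $\Delta$ maps $\X_m^\infty$ into itself.

\section{The generalised Berezin transformation}

In this section and the next, $m$ is a fixed integer.
By \eqref{eq:equivariance}, $\bar z^m\Phi_m(x)$ is equal to $(\cosh r)^m\Phi_m(a_r)$, so we may define an operator-valued function $\Psi$ on $(0,1]$ by
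\[
\Psi(|z|^{-2}):=\bar z^m\,\Phi_m(x).
\]
Then $\Psi$ is strongly continuous and $\Psi(1)=I$.
Further, by \eqref{eq:growth}, $\|\Psi(t)\|\leq C't^{-\beta}$ for some $C'>0$, where $\beta:=(\alpha+|m|)/2$.

Fix an integer $N>2\beta$.
For integers $j\geq N$, we set
\[
\lambda_j:=j(j+1-m)
\qquad\text{and}\qquad
f_j:=j\,z^{-j-1}\,\bar z^{\,m-j-1}=j\,|z|^{-2j-2}\,\bar z^m .
\]
The numbers $\lambda_j$ are positive and increasing, and $|z|^\alpha f_j$ is integrable by \eqref{eq:Haar}.
We define the (generalised) Berezin operator $B_j$ on $\X_m$ by
\begin{equation}\label{eq:Berezin}
B_j:=\int_Gf_j(x)\,\Phi_m(x)\,dx=j\int_0^1t^{j-1}\,\Psi(t)\,dt .
\end{equation}

\begin{lem}\label{lem:approx}
The operators $B_j$ commute, their norms are at most $M:=2C'$, and $B_j\to I$ strongly as $j\to\infty$.
\end{lem}

\begin{proof}
Commutativity follows from Lemma \ref{lem:compressions}(a).
Next, $B_j=\int_0^1\Psi(t^{1/j})\,dt$ by a change of variable.
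The integrand has norm at most $C't^{-1/2}$ and tends strongly to $I$, so the bound holds and the dominated convergence theorem applies.
\end{proof}

\begin{lem}\label{lem:moments}
Let $s\geq N$.
A closed subspace $\Y$ of $\X_m$ that is invariant under $B_j$ for all $j\geq s$ is invariant under $\Phi_m(G)$.
\end{lem}

\begin{proof}
Take $\xi\in\Y$ and a bounded linear functional $\ell$ on $\X_m$ that vanishes on $\Y$.
As $s>\beta$, the function $t\mapsto t^s\ell(\Psi(t)\xi)$ extends continuously to $[0,1]$.
By \eqref{eq:Berezin}, it is orthogonal to all polynomials, so it vanishes by the Weierstrass approximation theorem.
The Hahn--Banach theorem now shows that $\Psi(t)\xi\in\Y$ for all $t\in(0,1]$, and each $\Phi_m(x)$ is a multiple of some $\Psi(t)$.
\end{proof}

\begin{lem}\label{lem:recurrence}
If $j\geq N$ and $\xi\in\X_m^\infty$, then $B_j\Delta\xi=\lambda_j(B_j-B_{j+1})\xi$.
\end{lem}

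\begin{proof}
When $Z\in\g_\C$ is applied to the entries of $x$, the results are the entries of $xZ$.
Hence every iterated derivative of $f_j$ is the product of $f_j$ and a polynomial in the bounded functions $w/z$ and $\bar w/\bar z$.
We may therefore use \eqref{eq:parts} twice and then apply $\cP_m$, to obtain
\[
B_j\Delta\xi=\int_G F(Ef_j)(x)\,\Phi_m(x)\xi\,dx .
\]
From the matrices $xE$ and $xF$ we read off that
\[
Ez=0,\qquad E\bar z=\bar w,\qquad Fz=w,\qquad F\bar z=0,\qquad F\bar w=\bar z,
\]
whence
\[
Ef_j=-(j+1-m)\,\frac{\bar w}{\bar z}\,f_j,
\qquad
Ff_j=-(j+1)\,\frac wz\,f_j,
\qquad
F\Bigl(\frac{\bar w}{\bar z}\Bigr)=1 .
\]
Since $|w|^2=|z|^2-1$ and $(j+1)|z|^{-2}f_j=jf_{j+1}$, we conclude that
\[
F(Ef_j)=(j+1-m)\Bigl((j+1)\frac{|w|^2}{|z|^2}-1\Bigr)f_j=\lambda_j(f_j-f_{j+1}),
\]
and the lemma follows.
\end{proof}

\section{Resolvents and the Berezin transformation}

Let $L_j$ be the operator $I-\lambda_j^{-1}\Delta$ on $\X_m^\infty$.
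Identities that contain some $L_j$ are to be read on $\X_m^\infty$; the identities between bounded operators that we deduce from them hold on all of $\X_m$, by density.
By Lemma \ref{lem:recurrence} and the definition of $L_j$,
\begin{equation}\label{eq:two-identities}
B_jL_j=B_{j+1}
\qquad\text{and}\qquad
L_j=\Bigl(1-\frac{\lambda_s}{\lambda_j}\Bigr)I+\frac{\lambda_s}{\lambda_j}\,L_s
\end{equation}
for all integers $j,s\geq N$.

We write $\cC_s$ for the norm-closed convex hull of $\{B_j:j\geq s\}$.
Each $\cC_s$ is contained in $\cC_N$, and by Lemma \ref{lem:approx}, the elements of $\cC_N$ commute with each other and have norm at most $M$.

\begin{lem}\label{lem:resolvents}
For each $s\geq N$, there exists $R_s\in\cC_s$ such that
\[
R_sL_s=I,
\qquad
R_sB_{s+1}=B_s
\qquad\text{and}\qquad
R_s\,\cC_{s+1}\subseteq\cC_s .
\]
\end{lem}

\begin{proof}
For $j>s$, let $\tau_j:=\lambda_s/\lambda_j\in(0,1)$, and define $A_j\in\cC_s$ recursively by
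\[
A_{s+1}:=B_s,
\qquad
A_{j+1}:=(1-\tau_j)A_j+\tau_jB_j .
\]
We claim that $A_jL_s=B_j$ for all $j>s$.
By \eqref{eq:two-identities}, this holds when $j=s+1$, and if it holds for $j$, then
\[
A_{j+1}L_s=(1-\tau_j)B_j+\tau_jB_jL_s=B_jL_j=B_{j+1}.
\]

Now $\|A_{j+1}-A_j\|\leq2M\tau_j$ and $\sum_j\tau_j<\infty$, so $A_j$ converges in norm to some $R_s\in\cC_s$.
Letting $j$ tend to infinity in the claim, we see that $R_sL_s=I$.
Consequently
\[
R_sB_j=R_sA_jL_s=A_jR_sL_s=A_j\in\cC_s
\qquad\forall j>s .
\]
The case $j=s+1$ is the second assertion, and the third follows on taking closed convex hulls.
\end{proof}

We can now prove the analogue of Berezin's product formula.

\begin{lem}\label{lem:product}
If $s\geq N$, then $R_sR_{s+1}\cdots R_j\to B_s$ strongly as $j\to\infty$.
\end{lem}

\begin{proof}
Write $Q_j$ for $R_sR_{s+1}\cdots R_j$.
Applying Lemma \ref{lem:resolvents} to one factor at a time, from right to left, we find that $Q_j\in\cC_s$ and $Q_jB_{j+1}=B_s$.
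Hence, for all $\xi\in\X_m$,
\[
\|Q_j\xi-B_s\xi\|=\|Q_j(\xi-B_{j+1}\xi)\|\leq M\,\|\xi-B_{j+1}\xi\|,
\]
and this tends to $0$ by Lemma \ref{lem:approx}.
\end{proof}

\begin{thm}\label{thm:one-operator}
There is a bounded operator $T$ on $\X_m$ such that every closed $T$-invariant subspace of $\X_m$ is $\Phi_m(G)$-invariant.
\end{thm}

\begin{proof}
The positive numbers $\epsilon_s:=\lambda_{s+1}/\lambda_s-1$ tend to $0$.
Choose $s_0\geq N$ such that $\epsilon_sM<1$ for all $s\geq s_0$, and let $T:=R_{s_0}$.

By definition, $(1+\epsilon_s)L_{s+1}=L_s+\epsilon_sI$.
Multiplying on the left by $R_sR_{s+1}=R_{s+1}R_s$, we obtain the resolvent identity
\[
(1+\epsilon_s)R_s=R_{s+1}(I+\epsilon_sR_s).
\]
When $s\geq s_0$, we have $\|\epsilon_sR_s\|<1$, and so $R_{s+1}$ is the sum of a norm convergent series:
\[
R_{s+1}=(1+\epsilon_s)\sum_{p=0}^{\infty}(-\epsilon_s)^pR_s^{p+1}.
\]
By induction, a closed $T$-invariant subspace is invariant under $R_s$ for all $s\geq s_0$.
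It is then invariant under $B_s$ for all $s\geq s_0$ by Lemma \ref{lem:product}, and under $\Phi_m(G)$ by Lemma \ref{lem:moments}.
\end{proof}

\section{Admissibility of irreducible representations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:compressions}(b), the operator $T$ of Theorem \ref{thm:one-operator} has no closed invariant subspaces other than $\{0\}$ and $\X_m$.
Since $\X_m$ is nonzero and has the ISP, $\dim(\X_m)=1$.

Now suppose that $\X_n$ contains a nonzero vector $\eta$.
By Lemma \ref{lem:compressions}(b), we may choose first $y\in G$ such that $\cP_m\rho(y)\eta\neq0$, and then $x\in G$ such that $\cP_n\rho(x)\cP_m\rho(y)\eta\neq0$.
The operator
\[
S:=\cP_n\rho(x)\cP_m\rho(y)|_{\X_n}
\]
is nonzero and factors through $\X_m$, so its range is one-dimensional.
By \eqref{eq:product} and Lemma \ref{lem:compressions}(a), $S$ commutes with $\Phi_n(G)$, and hence its range is $\Phi_n(G)$-invariant.
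By Lemma \ref{lem:compressions}(b) once more, this range is all of $\X_n$.

Thus $\dim(\X_n)\leq1$ for all $n\in\Z$.
By definition, $\rho$ is admissible and every $\X_n$ has the ISP.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Hilbert}]
If $\X$ is a Hilbert space, then so is each $\X_m$.
By Theorem \ref{thm:main}, each nonzero $\X_m$ is one-dimensional.
\end{proof}

\section{Final remarks}

In Section 4 the group enters only through the three lemmas of Section 3, and all that we use about the numbers $\lambda_j$ is that they are positive and increasing, that $\sum_j\lambda_j^{-1}$ converges, and that $\lambda_{j+1}/\lambda_j\to1$.
In particular, we never need to close the operator $\Delta$ or to locate its spectrum.

The paper \cite{ACD} contains results of independent interest that we have not reproved, notably its multiplier theorem and the existence of a single generator for the weighted convolution algebra.
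Theorem \ref{thm:one-operator} is the consequence of the latter that the admissibility problem requires.

\end{document}
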